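# Relaxation Oscillations in Calcium Dynamics without Blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of intracellular calcium often combine several time-scales with fluxes that switch on and off as the calcium concentration changes. For one such model, Jelbart, Pages, Kirk, Sneyd and Wechselberger used geometric singular perturbation theory and two successive blow-ups to obtain a unique attracting relaxation cycle within distance $O(\epsilon^{1/3})$ of a singular orbit. We give a short proof by differential inequalities and a divergence integral, with no invariant manifolds and no blow-up. It needs only one explicit inequality between the parameters, and gives uniqueness in the whole plane. One clause of the original theorem, the bound $-\kappa/\epsilon^2$ on the Floquet exponent, is false. We show that the exponent is $-\kappa_0/\epsilon+O(\epsilon^{-2/3})$, with an explicit $\kappa_0>0$.

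**Key words.** calcium oscillations, relaxation cycles, multiple time-scales, differential inequalities, Floquet exponent

**AMS subject classifications.** 34C26, 34C05, 34E15, 92C37

## 1. Introduction

Many biochemical oscillators alternate between long quiet intervals and short spikes. Their periodic orbits are commonly constructed with geometric singular perturbation theory (GSPT) [3], supplemented by the blow-up method [2, 9] where normal hyperbolicity fails. Examples include an autocatalytic reaction [4] and a tumour model [10].

Jelbart, Pages, Kirk, Sneyd and Wechselberger [8] took this route for a planar version of the calcium model in [14]. Their main theorem concerns the existence, location, stability and uniqueness of a relaxation cycle with three time-scales. The proof, patterned on [4], uses a cylindrical and a spherical blow-up, four charts and six transition maps. It draws on Fenichel theory, centre manifolds, the fold theorem of [9] and Belitskii's linearisation theorem. The authors note that the Poincaré–Bendixson theorem would also give existence, but little information about the cycle. Their scaling procedure has since been applied to a three-dimensional model [13]. We know of no other proof of their theorem.

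Classical methods have succeeded for other oscillators. The work closest in spirit to ours is that of Hastings and McLeod [5], who replaced a GSPT proof of existence and uniqueness for a different model by direct ODE arguments. The exponent $2/3$ at a jump point belongs to the classical theory [11]. Counting cycles through the divergence goes back to Poincaré, and is developed for slow-fast systems in [1, 7]. Our constant $\kappa_0$ is, up to sign, a slow divergence integral in the sense of [1].

Here we prove the theorem of [8] by elementary estimates, under a weaker hypothesis and with a stronger uniqueness statement. **One assertion has to be corrected.** The Floquet bound $-\kappa/\epsilon^2$ stated in [8] does not hold, and we prove the sharp asymptotics, of order $-1/\epsilon$, in its place. Every other assertion of the theorem is proved in full. We use no lemma of [8]. All references to that paper are to its arXiv version.

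Section 2 describes the method and Section 3 introduces the model. In Section 4 we construct the singular orbit and state the theorem. Section 5 contains concluding comments, and the proof is given in Appendix A.

## 2. Outline of the method

We follow a solution once around the loop, keeping track only of its position and the elapsed time.

- **(I)** *Complete the square.* At low calcium the fast equation is a linear term plus a perfect square. The usual integral for the time spent in a saddle-node bottleneck then bounds the delay at the fold.
- **(II)** *Use a first integral.* A first integral of the layer problem changes by only $O(\sqrt\epsilon)$ during the spike.
- **(III)** *Interpolate two bounds.* During the descent the gating variable has two simple upper bounds. Their weighted geometric mean carries the solution through the corner at the origin.
- **(IV)** *Integrate the divergence.* Steps (I)–(III) give a return map of an interval and show that each of its fixed points attracts. Hence there is exactly one. A cone condition at the equilibria forces every periodic orbit to meet this interval.

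**Remark 2.1.** Besides basic ODE theory, we use two textbook facts about a smooth planar vector field $X$; see [12, Chapter 3].

(a) If $X$ is defined throughout the interior of a periodic orbit, then that interior contains an equilibrium.

(b) Let $\pi$ be the return map of a straight transversal segment, and let $X_\perp$ be the component of $X$ normal to it. Liouville's formula gives
$$\pi'(z)=\frac{X_\perp(z)}{X_\perp(\pi(z))}\exp\int\operatorname{div}X\,dt, \tag{2.1}$$
where the integral is taken along the orbit from $z$ to $\pi(z)$.

## 3. The model

Let $c$ be the cytosolic calcium concentration and $h$ the gating variable of the $\mathrm{IP}_3$ receptors. Put $\delta=\sqrt\epsilon$ and $\tau=\tau_{\max}$. The system studied in [8], written without series expansion, is $(h',c')=X(h,c)$ with
$$\begin{aligned}h'&=\tau^{-1}(c^4+\epsilon^2)\,(\mathfrak h(c)-h),\\ c'&=c^4h\,j_\epsilon(h,c)-\epsilon J^+(c)+\epsilon^2J^-(c).\end{aligned}\tag{3.1}$$
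The switch and the two pump fluxes are
$$\mathfrak h(c)=h_\infty(c/\delta),\qquad h_\infty(C)=\frac{K_h^4}{K_h^4+C^4},$$
$$J^+(c)=\frac{V_sc^2}{K_s^2+c^2},\qquad J^-(c)=\frac{K\gamma^2V_s(c_t-c)^2}{K_s^2+c^2}.$$
The receptor flux is $c^4hj_\epsilon$, where
$$j_\epsilon(h,c)=\frac{k_{\rm IPR}\,p^2(1+\gamma)(c_m-c)}{(1+k_\beta)p^2c^4h+k_\beta K_p^2\big(K_c^4+c^4-c^4\mathfrak h(c)\big)},\qquad c_m=\frac{\gamma c_t}{1+\gamma}.$$
We write $j_0$ for this expression with the term $c^4\mathfrak h(c)$ deleted. All parameters other than $\epsilon$ are fixed and positive. Define $R=[0,1]\times[0,c_m]$ and
$$a=\frac{k_{\rm IPR}\,p^2\gamma c_t}{k_\beta K_p^2K_c^4},\qquad C_F=\sqrt{2K}\,\gamma c_t,\qquad c_F=\delta C_F,\qquad h_F=\frac{V_s}{2aK_s^2C_F^2}.$$

Throughout, $\epsilon>0$ is sufficiently small. The letters $k$ and $L$ denote positive constants that may change from line to line. These, and the constants in $O(\cdot)$, are independent of $\epsilon$ and of the solution considered. For example, $kc^2\le J^+\le Lc^2$ on $R$.

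**Proposition 3.1.** *The rectangle $R$ is forward invariant, and $c'<0$ when $0\le h\le1$ and $c\ge c_m$. On $R$ we have*
$$h'=-\tau^{-1}c^4h+O(\epsilon^2),\qquad c'=c^4hj_0-\epsilon J^++O(\epsilon^2),\tag{3.2}$$
$$c'=a\big[(h-h_F)c^4+h_F(c^2-c_F^2)^2\big]+O(c^5+\epsilon^2c),\tag{3.3}$$
$$c'\le Lc^4h-\tfrac12\epsilon J^+\qquad\text{if }c\ge c_F,\tag{3.4}$$
$$\operatorname{div}X=-\tau^{-1}c^4+O(c^3h+\epsilon c+\epsilon^2).\tag{3.5}$$
*In particular, $h'\le L\epsilon^2$ and $c'\ge-L\epsilon$ on $R$.*

*Proof.* We have $c^4\mathfrak h\le K_h^4\epsilon^2$ and $\partial_c(c^4\mathfrak h)=4c^3\mathfrak h^2$. For $h\ge0$ the denominator of $j_\epsilon$ is at least $k_\beta K_p^2K_c^4$. So on $R$ the functions $j_\epsilon\ge0$ and $\partial_cj_\epsilon$ are uniformly bounded, and $j_\epsilon=j_0+O(\epsilon^2)$. This gives (3.2) and (3.5).

Since $j_\epsilon(h,0)=a$, expansion at $c=0$ gives
$$c'=ac^4h-\epsilon V_sK_s^{-2}\big(c^2-\tfrac12c_F^2\big)+O(c^5+\epsilon c^4+\epsilon^2c).$$
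Completing the square and using $2\epsilon c^3\le c^5+\epsilon^2c$ gives (3.3).

For all $c\ge c_F$,
$$\epsilon J^-/J^+\le\epsilon K\gamma^2\max\{c_t^2/c^2,1\}\le\tfrac12.$$
This proves (3.4). It also shows that $c'<0$ for $c\ge c_m$, where $j_\epsilon\le0$. Finally, $c'>0$ at $c=0$, $h'>0$ at $h=0$, and $h'<0$ for $h>1$. Thus $R$ is forward invariant. ∎

## 4. Multiple time-scale analysis

As in [8], we distinguish the regime (R1), where $c$ is of order one, from the regime (R2), where $c=O(\delta)$.

### 4.1. The layer problem in regime (R1)

By (3.2), the limit of (3.1) as $\epsilon\to0$ is
$$(h',c')=c^4h\,(-\tau^{-1},\,j_0).\tag{4.1}$$
Away from the axes, its orbits are the graphs of solutions of the regular equation
$$\frac{dc}{dh}=-\tau j_0(h,c).\tag{4.2}$$
Start at any $(h,c)\in R$ and solve (4.2) in the direction of decreasing $h$. Then $c$ does not decrease, and it cannot cross the constant solution $c_m$. The solution therefore reaches $h=0$, at a height that we call $\Phi(h,c)$.

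By smooth dependence on initial data and the scalar variational equation, $\Phi$ is smooth on $R$ and $\partial_c\Phi\ge k$. Also $\Phi(0,c)=c$, and $\Phi$ is a first integral of (4.1). By (3.2), its derivative along solutions of (3.1) satisfies
$$\Phi'=O(\epsilon c^2)\qquad\text{on }R\cap\{c\ge c_F\}.\tag{4.3}$$

### 4.2. The fold in regime (R2)

Put $c=\delta C$ and $s=\delta^3t$, and let a dot denote $d/ds$. Substitution in (3.1) gives a vector field that is smooth in $(h,C,\delta)$ for $h\ge 0$, including at $\delta=0$. By (3.3) it has the form
$$\begin{aligned}\dot h&=\delta\tau^{-1}(1+C^4)(h_\infty(C)-h),\\ \dot C&=a\big[(h-h_F)C^4+h_F(C^2-C_F^2)^2\big]+\delta\,r(h,C,\delta),\end{aligned}\tag{4.4}$$
with $r$ smooth. For $C>0$ the bracket equals $C^4(h-\zeta(C))$, where
$$\zeta(C)=h_F\big[1-(1-C_F^2/C^2)^2\big].$$
The critical curve $h=\zeta(C)$ has its fold at $(h_F,C_F)$, and $d\zeta/dC<0$ for $C>C_F$.

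**Assumption 4.1.** $h_F<h_\infty(C_F)$.

The assumption in [8, Section 5.2] requires, among other things, that $\zeta(C)=h_\infty(C)$ have exactly one positive root and that this root exceed $C_F$. Since $\zeta<h_\infty$ for small $C$, it implies Assumption 4.1. We need no condition on the number of equilibria.

### 4.3. Existence and uniqueness of the relaxation cycle

Assumption 4.1 gives $h_F<1$. Let $\psi$ be the solution of (4.2) on $[0,h_F]$ with $\psi(h_F)=0$, and put
$$c_d=\psi(0)=\Phi(h_F,0)\in(0,c_m).$$
The graph $\Gamma_l$ of $\psi$ is the layer orbit from $(h_F,0)$ to $(0,c_d)$, with its endpoints included. The singular orbit of [8] is
$$\Gamma=\Gamma_h\cup\Gamma_l\cup\Gamma_c,\qquad\Gamma_h=[0,h_F]\times\{0\},\qquad\Gamma_c=\{0\}\times[0,c_d].$$
By the Floquet exponent of a cycle we mean $\Lambda=\oint\operatorname{div}X\,dt$, the logarithm of its nontrivial multiplier. Remark 4.3 treats the convention in which one divides by the period.

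**Theorem 4.2.** *Under Assumption 4.1 there is $\epsilon_0>0$ such that the following hold for $0<\epsilon<\epsilon_0$.*

*(i) System (3.1) has exactly one periodic orbit $\Gamma_\epsilon$ in its entire domain of definition in $\mathbb R^2$.*

*(ii) The Hausdorff distance between $\Gamma_\epsilon$ and $\Gamma$ is $O(\epsilon^{1/3})$.*

*(iii) The period $\mathcal T$ satisfies $k\epsilon^{-2}\le\mathcal T\le L\epsilon^{-2}$.*

*(iv) The cycle is exponentially attracting, with*
$$\Lambda=-\frac{\kappa_0}{\epsilon}+O(\epsilon^{-2/3}),\qquad\kappa_0=\frac1{\tau V_s}\Big(\frac{K_s^2c_d^3}{3}+\frac{c_d^5}{5}\Big).$$

Part (i) contains the uniqueness in a ball $B(0,M)$ stated in [8], with $\epsilon_0$ independent of $M$.

**Remark 4.3.** Part (iv) disproves the bound $\Lambda\le-\kappa/\epsilon^2$. Dividing by the period does not restore it. In the time $\epsilon^\alpha t$, the exponent per unit time has order $-\epsilon^{1-\alpha}$, and the four time-scales of [8] have $\alpha=0,1,\frac32,2$.

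The discrepancy comes from the estimate of the map $\pi_4$ in [8, Appendix A.2]. There a contraction $e^{-\kappa/\epsilon^2}$ is inferred from a stay of length $\epsilon^{-2}$ in regime (R2). By (3.5), however, the divergence in that regime is $O(\epsilon^{3/2})$, so the stay contributes only $O(\epsilon^{-1/2})$ to $\Lambda$.

## 5. Discussion and Conclusion

The proof is short because location and contraction are treated separately. Locating a solution requires only inequalities for the vector field, and these remain available where normal hyperbolicity fails. Contraction is needed only along closed orbits, where it is given by one integral. No derivative of a transition map near the fold or the origin has to be estimated.

The argument also separates the roles of the two slow phases. Recovery of the receptors along $\Gamma_h$ determines the period, while pumping along $\Gamma_c$ determines the Floquet exponent to leading order.

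Our uniqueness argument is planar. It does not replace the methods of [8] for the three-dimensional open-cell model, and it does not describe the canard regime near $h_F=h_\infty(C_F)$.

## Appendix A. Proof of Theorem 4.2

### A.1. Two inequalities at the fold

Put $\theta=\delta^{2/3}=\epsilon^{1/3}$. By Assumption 4.1 we can fix $C_1>C_F$ and $h_1$ with $h_F<h_1<h_\infty(C_1)$. Since $\delta=o(\theta)$, system (4.4) satisfies
$$\dot C<0\qquad\text{if }C=C_F,\ \ 0\le h\le h_F-\theta,\tag{A.1}$$
$$\dot C\ge k\big(\theta+(C-C_F)^2\big)\qquad\text{if }0\le C\le C_1,\ \ h_F+\theta\le h\le1.\tag{A.2}$$
To check (A.2), note that the bracket in (4.4) is at least $\theta C^4+h_FC_F^2(C-C_F)^2$. The first term is at least $k\theta$ when $C\ge C_F/2$, and the second is bounded away from zero otherwise.

By (A.1), the flow of (3.1) is transversal to the segment
$$\Sigma=[0,h_F/2]\times\{c_F\}.$$

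### A.2. Poincaré map

We divide one circuit into three stages, each starting where the previous one ends.

#### Recovery. Flow past the fold

**Lemma A.1.** *A solution starting at $(h_0,c_F)$ with $0\le h_0\le h_F+\theta$ first reaches $c=\delta C_1$ after a time $O(\epsilon^{-2})$, at a point with $h=h_F+O(\theta)$. Until then $h$ increases, and the solution does not meet $\Sigma$ at any positive time.*

*Proof.* In the box $0\le h\le h_1$, $0\le C\le C_1$ we have $k\delta\le\dot h\le L\delta$. So the solution reaches one of the sides $h=h_1$ and $C=C_1$ after an $s$-time $O(\delta^{-1})$, which is a $t$-time $O(\epsilon^{-2})$.

If $h$ attains the value $h_F+\theta$ before this, then by (A.2) the remaining $s$-time is at most
$$\int_{-\infty}^\infty\frac{dC}{k(\theta+(C-C_F)^2)}=O(\theta^{-1/2}).$$
In that time $h$ gains $O(\delta\theta^{-1/2})=O(\theta)$. In all cases, then, $h\le h_F+O(\theta)<h_1$, and the side reached is $C=C_1$.

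By (A.1), at positive times $C<C_F$ for as long as $h\le h_F-\theta$. Since $h$ increases, this gives both the lower bound on the final value of $h$ and the assertion about $\Sigma$. ∎

#### Spike. A first integral

**Lemma A.2.** *Let a solution start at $c=\delta C_1$ with $h=h_F+O(\theta)$. After some time $T=O(\delta^{-3})$ it satisfies $h=O(\epsilon^2)$ and $c=c_d+O(\theta)$. Moreover, $\int_0^Tc^2\,dt=O(\delta^{-1})$, and on $[0,T]$,*
$$c>c_F,\qquad h\le h_F+O(\theta),\qquad\Phi=c_d+O(\theta).$$

*Proof.* Let $\rho=h_F-\zeta(C_1)>0$. For $c\ge\delta C_1$, equation (3.3) reads
$$c'=ac^4\big(h-\zeta(c/\delta)+O(c)\big),$$
and $\zeta(c/\delta)\le h_F-\rho$. Hence there is $c_1\in(0,c_m)$, independent of $\epsilon$, such that
$$c'\ge\tfrac14a\rho\,c^4\qquad\text{if }\delta C_1\le c\le c_1,\ \ h_F-\tfrac12\rho\le h\le 1.\tag{A.3}$$
In this region $|h'|\le\tau^{-1}(1+C_1^{-4})c^4$, so $|dh/dc|$ has a bound independent of $c_1$ and $\epsilon$. Decrease $c_1$ until this bound times $c_1$ is at most $\rho/4$. Then $h$ cannot fall to $h_F-\rho/2$ before $c=c_1$. By (A.3), the solution reaches $c=c_1$ in time $O(\delta^{-3})$, and on the way
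$$\int c^2\,dt\le L\int_{\delta C_1}^{c_1}\frac{dc}{c^2}=O(\delta^{-1}).$$

Now continue for a further time $\delta^{-1}$, and let $T$ be the total time. This adds $O(\delta^{-1})$ to the integral. Since $c'\ge-L\epsilon$, we have $c\ge c_1/2$ during the extra time. Thus $h'\le-kh+L\epsilon^2$ by (3.2), and
$$h(T)\le e^{-k/\delta}+L\epsilon^2=O(\epsilon^2).$$

On $[0,T]$, the variable $h$ exceeds its initial value by at most $L\epsilon^2T=O(\delta)$. By (4.3), $\Phi$ differs from its initial value $c_d+O(\theta)$ by at most $L\epsilon\int_0^Tc^2\,dt=O(\delta)$. Finally, $c=\Phi(h,c)+O(h)$ gives $c(T)=c_d+O(\theta)$. ∎

#### Descent. Passage through the corner

Define
$$G(c)=\int_0^c\frac{u^4}{J^+(u)}\,du=\frac1{V_s}\Big(\frac{K_s^2c^3}{3}+\frac{c^5}{5}\Big),$$
so that $G(c_d)=\tau\kappa_0$.

**Lemma A.3.** *Let a solution start in $R$ with $h=O(\epsilon^2)$ and $c=c_d+O(\theta)$. Then $c$ decreases to $c_F$ in a time $T=O(\delta^{-3})$. On $[0,T]$ we have $h=O(\delta)$, and*
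$$\epsilon\int_0^Tc^4\,dt=\tau\kappa_0+O(\theta).$$

*Proof.* Let $[0,T)$ be the maximal interval on which $c>c_F$ and $c'<-\frac14\epsilon J^+$. It is nonempty by (3.4). On it $c'\le-k\epsilon c^2$, so $T\le(k\epsilon c_F)^{-1}=O(\delta^{-3})$.

There are two bounds for $h$ on this interval. First, $h'\le L\epsilon^2$ gives
$$h\le h(0)+L\epsilon\int_c^{c(0)}\frac{du}{u^2}\le\frac{L\epsilon}{c}.\tag{A.4}$$
Second, $\mathfrak h(c(t))$ increases with $t$, and $h$ decreases whenever $h>\mathfrak h(c)$. Therefore
$$h\le\max\{h(0),\mathfrak h(c)\}\le\frac{L\epsilon^2}{c^4}.\tag{A.5}$$
Together these give
$$h\le L\Big(\frac\epsilon c\Big)^{2/3}\Big(\frac{\epsilon^2}{c^4}\Big)^{1/3}=\frac{L\epsilon^{4/3}}{c^2}.$$
So $c^4h=O(\epsilon^{4/3}J^+)$, and (3.4) yields the stronger inequality $c'\le-\frac13\epsilon J^+$. The interval can therefore end only with $c(T)=c_F$. By (A.4), $h=O(\delta)$ throughout.

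By (3.2) and (A.5), $c'=-\epsilon J^++O(\epsilon^2)$. Hence
$$\frac d{dt}G(c)=-\epsilon c^4+O(\epsilon^2).$$
Integrating proves the last assertion, because $G(c_F)=O(\delta^3)$ and $\epsilon^2T=O(\delta)$. ∎

By Lemmas A.1–A.3, every solution starting on $\Sigma$ makes its first return to $\Sigma$ at the end of the three stages, with $0<h=O(\delta)$. By transversality, this defines a smooth map
$$\pi:[0,h_F/2]\to(0,h_F/2).$$
The following lemma, proved in Section A.4, shows that $\pi$ accounts for all periodic orbits.

**Lemma A.4.** *Every periodic orbit of (3.1) meets $\Sigma$.*

### A.3. Proof of Theorem 4.2

The function $\pi(h)-h$ is positive at $0$ and negative at $h_F/2$, so $\pi$ has a fixed point. We prove (ii)–(iv) for the orbit through an arbitrary fixed point, and then deduce (i).

*Location.* During recovery, $c=O(\delta)$ and $h$ increases from $O(\delta)$ to $h_F+O(\theta)$. During descent, $h=O(\delta)$ and $c$ decreases from $c_d+O(\theta)$ to $c_F$. These two arcs are at Hausdorff distance $O(\theta)$ from $\Gamma_h$ and $\Gamma_c$ respectively.

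During the spike put $\bar h=\min\{h,h_F\}$, so that $\bar h=h+O(\theta)$. Then
$$\Phi(\bar h,c)=c_d+O(\theta)=\Phi(\bar h,\psi(\bar h))+O(\theta).$$
Since $\partial_c\Phi\ge k$, it follows that $c=\psi(\bar h)+O(\theta)$. The variable $\bar h$ takes every value in $[0,h_F]$ outside end intervals of length $O(\theta)$, and $\psi$ is Lipschitz. So the spike is at Hausdorff distance $O(\theta)$ from $\Gamma_l$. This proves (ii).

*Period.* The three lemmas give $\mathcal T=O(\epsilon^{-2})$. During recovery $h$ gains at least $h_F/2$ while $h'\le L\epsilon^2$, so $\mathcal T\ge k\epsilon^{-2}$. This proves (iii).

*Floquet exponent.* We integrate (3.5) over one period. Since $\delta c^3\le c^4+\epsilon^2$ and $\oint h'\,dt=0$,
$$\delta\oint c^3h\,dt\le\oint(c^4+\epsilon^2)h\,dt=\oint(c^4+\epsilon^2)\mathfrak h\,dt\le(K_h^4+1)\epsilon^2\mathcal T=O(1).$$
During recovery $c=O(\delta)$, and the other two stages last $O(\delta^{-3})$. Therefore
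$$\oint(\epsilon c+\epsilon^2)\,dt=O(\epsilon\delta\mathcal T+\epsilon\delta^{-3}+\epsilon^2\mathcal T)=O(\delta^{-1}).$$
Recovery contributes $O(1)$ to $\oint c^4\,dt$, and the spike contributes $O(\delta^{-1})$ by Lemma A.2. Lemma A.3 now gives
$$\Lambda=-\frac1\tau\oint c^4\,dt+O(\delta^{-1})=-\frac{\kappa_0}{\epsilon}+O\Big(\frac\theta\epsilon\Big).$$
By (2.1), $\pi'=e^\Lambda<1$ at the fixed point. This proves (iv).

*Uniqueness.* The function $\pi(h)-h$ has negative derivative at each of its zeros, so it has only one. By (2.1), $\pi$ is increasing, so all its periodic points are fixed points. Thus exactly one periodic orbit meets $\Sigma$, and Lemma A.4 gives (i). ∎

### A.4. Proof of Lemma A.4

Let $\mathcal P$ be a periodic orbit.

*The orbit lies in $R$.* At the extrema of $h$ on $\mathcal P$ we have $h=\mathfrak h(c)$, so $0<h\le1$ on $\mathcal P$. At the maximum of $c$ we have $c'=0$, so $c<c_m$ by Proposition 3.1. The line $c=0$ can be crossed only upwards. Hence $\mathcal P$ lies either in $R$ or in $\{c<0\}$.

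The second case is excluded by the standard argument for planar cooperative systems [6]. Divide $X$ by $c^4+\epsilon^2$. For $c<0$ and $h>0$, both off-diagonal entries of the resulting Jacobian are positive, because $\mathfrak h$ increases with $c$ and $hj_\epsilon$ increases with $h$. The velocity vector solves the variational equation, so it cannot leave the closed first or third quadrant once it is there. At a maximum of $h-c$ on $\mathcal P$ its two components are equal, so it lies in one of these quadrants. From then on $h$ and $c$ are both monotone, which is impossible on a periodic orbit.

*Location of an enclosed equilibrium.* By Remark 2.1(a), $\mathcal P$ encloses an equilibrium $q=(h_q,\delta C_q)\in R$, and $h_q=h_\infty(C_q)$. If $C_q\le C_1$, then $h_q>h_1$, and (A.2) contradicts $\dot C=0$. So $C_q>C_1$. At $q$ we have $c^4h\le K_h^4\epsilon^2$, and (3.4) gives $0\le L\epsilon^2-k\epsilon c^2$. Thus
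$$C_1<C_q\le C_2$$
for a constant $C_2$ independent of $\epsilon$.

*A cone condition.* Fix $\mu\in(0,1)$ such that $d\zeta/dC\le-4\mu$ on $[\frac12(C_F+C_1),C_2]$. For $C_F\le C\le C_q$, this interval contains the upper half of $[C,C_q]$, and $\zeta$ decreases on the lower half. Hence
$$\zeta(C)-\zeta(C_q)\ge2\mu(C_q-C).$$
Introduce the coordinates
$$x=C_q-C,\qquad y=h_q-h+\mu x,$$
and consider the points of $R$ with $x,y\ge0$ and $C\ge C_F$. In the $(h,C)$-plane their distance from $(h_q,C_q)$ is $O(x+y)$.

Both $\dot h$ and $\dot C/C^4=a(h-\zeta(C))+\delta r/C^4$ vanish at $q$. Subtract their values at $q$, and apply the mean value theorem on $[0,1]\times[C_F,C_2]$ to the terms with a factor $\delta$. This gives
$$|\dot h|\le L\delta(x+y),\qquad\dot C/C^4\le-a(\mu x+y)+L\delta(x+y).$$
Consequently
$$\dot x\ge k(x+y),\qquad\dot y=\mu\dot x-\dot h\ge k(x+y).$$

Since $\mathcal P$ encloses $q$, it contains a point with $x=0$ and $y>0$. From this point on, $x$ and $y$ both increase at rates bounded away from zero until $C=C_F$. On arrival $\dot C<0$, so $h<h_F+\theta$ by (A.2). Lemmas A.1–A.3 then carry the solution to $\Sigma$. ∎
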